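\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\calF}{\mathcal{F}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\scrF}{\mathscr{F}}
\newcommand{\fopt}{F^\star}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\aom}{\mathsf{AO\mathit{k}Med}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{informal}{Informal Theorem}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\title{Ordered $k$-Median with Arbitrary Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{ordered $k$-median} problem asks for $k$ facilities in a metric space that minimize $w^\top\vec c^{\,\downarrow}$, where $\vec c^{\,\downarrow}$ lists the service costs from largest to smallest. Location theory allows any non-negative vector $w$. The known approximation algorithms for general metrics need $w$ to be non-increasing, possibly after an initial block of zeros [Deng and Zhang, 2020]. We determine what can be achieved without this assumption.

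We first give algorithms. On $n_0$ points, we obtain a randomized $5.3$-approximation in time $n_0^{O(\log n_0)}$ for all polynomially bounded integer weights, and in polynomial time when $w$ has a constant number of non-zero entries. Similar results hold under a knapsack constraint or a represented matroid constraint. Like Deng and Zhang, we evaluate surrogate costs at scaled-down distances. We show that this scaling can absorb \emph{every} loss, so that the numbers of clients served within many different radii are all preserved exactly.

We then show that the running time is optimal under the Exponential Time Hypothesis. Already for $0/1$ weights, the time needed for an $\alpha$-approximation is $n_0^{\Theta(\log n_0/\log\alpha)}$ throughout the range $22\le\alpha\le n_0^{o(1)}$. For unbounded weights, even exponential ratios are NP-hard.
\end{abstract}

\section{Introduction}

Many clustering objectives depend only on the sorted list of distances from the clients to the open facilities. Let $\calF$ be a set of facilities and $\calC$ a set of $n$ clients in a metric $d$, and put $n_0=|\calF\cup\calC|$. For non-empty $F\subseteq\calF$, let $c_1(F)\ge\dots\ge c_n(F)$ be the service costs $d(j,F)=\min_{i\in F}d(j,i)$, $j\in\calC$, in sorted order. The ordered median model of location theory~\cite{NP} takes an integer $k$ and a non-negative vector $w$, and minimizes
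\[
\cost(w;F)=\sum_{r=1}^n w_r\,c_r(F)\qquad\text{subject to }|F|\le k .
\]

Non-increasing weights, which include $k$-center and $k$-median, make the objective a norm. Aouad and Segev~\cite{AS} give an $O(\log n)$-approximation for this case. Byrka, Sornat and Spoerhase~\cite{BSS} obtain a constant factor, and Chakrabarty and Swamy~\cite{CS} obtain $5+\epsilon$. Byrka et al.\ name the removal of the monotonicity assumption as a direction for further work.

Non-monotone weights express natural goals, such as the median service cost plus its 90th and 99th percentiles. Guarantees are known for one non-monotone shape, in which leading zeros model outliers. A single non-zero weight gives $k$-center with outliers~\cite{CKMN}, and zeros followed by ones give $k$-median with outliers~\cite{Chen,KLS,GMZ}. The closest result to ours is the $127$-approximation of Deng and Zhang~\cite{DZ} for zeros followed by a non-increasing sequence. We know of no earlier guarantee in general metrics for arbitrary weights, or even for a weighted sum of three percentiles.

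\subsection{Our Contributions}

We write $\aom$ for the problem with an arbitrary non-negative vector $w\neq0$. Two parameters govern its complexity: the number $p$ of non-zero weights, and the \emph{spread}
\[
\Delta=\frac{\sum_r w_r}{\min\{w_r:w_r>0\}} .
\]
For $0/1$ weights we have $\Delta\le n$. All running times omit a factor polynomial in the input length. ETH stands for the Exponential Time Hypothesis~\cite{IPZ}.

\begin{informal}\leavevmode
\begin{enumerate}
\item $\aom$ has a randomized $5.29$-approximation in time $n_0^{O(p)}$. For every $\beta>1$, it has a randomized $5.29\beta$-approximation in time $n_0^{O(1+\log_\beta\Delta)}$.
\item The same holds with $7.09$ in place of $5.29$ under a represented matroid constraint, and deterministically with $10.83$ under a knapsack constraint.
\item Under ETH, no $\alpha$-approximation with $2\le\alpha\le n_0^{o(1)}$ runs in time $n_0^{o(\log n_0/\log\alpha)}$, even for $0/1$ weights.
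\item For unbounded $\Delta$, a ratio of $2^{\mathrm{poly}(n_0)}$ is NP-hard to achieve.
\end{enumerate}
\end{informal}

For weights of polynomial spread, this settles the trade-off between ratio and time up to constants in the ratio and in the exponent, assuming ETH. A constant factor takes time $n_0^{\Theta(\log n_0)}$. Polynomial time achieves $n_0^\epsilon$ for each fixed $\epsilon>0$, and does not achieve $n_0^{o(1)}$.

We add two further results. Any solution can be matched within a factor $22/3$ at all $n$ ranks simultaneously, in quasi-polynomial time if the distances are polynomially bounded integers (Theorem~\ref{thm:ranks}). Also, the lower bound for $0/1$ weights depends on opening no more than $k$ facilities: with $O(\log\Delta)$ additional ones, a constant factor takes time $\mathrm{poly}(n_0,\Delta)$ (Theorem~\ref{thm:extra}).

We do not determine the best constant. A ratio below $3$ is NP-hard already for $w=(1,0,\dots,0)$~\cite{HS}. We also leave open whether polynomial time suffices when $w$ consists of a constant number of non-increasing pieces.

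\subsection{Our Techniques}

\paragraph{Algorithms.}
Our coverage conditions resemble the scaled surrogate of Deng and Zhang~\cite{DZ}. They replace the ordered objective by $\sum_j f(d(j,F))$ for a guessed non-decreasing function $f$. Since $f$ may jump by a large factor, they bound the rounded solution in terms of $\sum_j f(\lambda d(j,F))$ for a small constant $\lambda$. Detours in the metric are then absorbed inside the argument of $f$, at the price of a factor $O(1/\lambda)$.

Their conversion back to the ordered objective uses monotone weights, and their rounding may still lose a constant factor outside $f$. With arbitrary weights, moving one client across a threshold can change the objective by an unbounded factor. We therefore use one step function $f_s$ for each relevant radius, and demand
\[
\sum_{j\in\calC}f_s(\lambda d(j,F))\le\sum_{j\in\calC}f_s(d(j,\fopt))\qquad\text{for all }s,
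\]
where $\fopt$ is optimal. No loss outside $f_s$ is allowed.

For a single radius, one can move clients to nearby representatives chosen greedily from an LP solution~\cite{CGK,HPST,CN}. For several radii, the LP may average solutions that each fail at a different radius. Our main lemma removes the LP. It gives a list of $n^3$ ways to choose representatives such that, for \emph{every} solution, some member of the list loses no coverage at the given radius. We build the list by a perceptron-type iteration, as in Blackwell's approachability argument~\cite{Blackwell}. We can then guess one member for each radius.

It remains to serve enough representatives at all radii together. We pack disjoint paths in a layered intersection graph. Such graphs were used for priority $k$-center by Bajpai et al.~\cite{BCCN}, and placing the smallest radii in the middle follows Chekuri and Song~\cite{CSong}. The counts are met by an exact-weight matching algorithm, a kind of tool also used for colorful $k$-center~\cite{AVZ}.

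\paragraph{Lower Bounds.}
A star with clients at geometrically increasing distances encodes a vector, one coordinate per radius. Suitable weights then test whether $k$ chosen vectors reach a target in each coordinate. We compress a satisfiability instance into few coordinates, in the manner of the $k$-SUM lower bound of P\u{a}tra\c{s}cu and Williams~\cite{PW}. A Reed--Solomon type encoding makes each wrong choice fail in a constant fraction of the coordinates, which is what makes the exponent tight.

\subsection{Related Work}

Colorful $k$-center~\cite{BIPV,AAKZ,JSS,AVZ} also has several exact coverage requirements. They concern different groups of clients at one radius, while ours concern the same clients at different radii. Gupta, Moseley and Zhou~\cite{GMZ} round $k$-median relaxations with several side constraints to solutions with few fractional facilities. Theorem~\ref{thm:extra} is in that spirit and uses the counting argument of~\cite{GRSZ,KLS}. Another line of work extends monotone weights to all monotone symmetric norms~\cite{CS,CLRZ,PS}. It relies on convexity, which our objectives lack.

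\section{Algorithms for Arbitrary Weights}

Throughout this section, $\scrF$ is a family of feasible non-empty facility sets, given by a cardinality, matroid or knapsack constraint. For $t\ge0$ we define
\[
B(j,t)=\{i\in\calF:d(i,j)\le t\},\qquad \cov(F,t)=|\{j\in\calC:d(j,F)\le t\}| .
\]
Ranks and coverage are related by
\begin{equation}\label{eq:rank}
c_r(F)\le t\iff\cov(F,t)\ge n-r+1 .
\end{equation}

\subsection{Reduction from Arbitrary Weights to Exact Coverage}

Fix $\tau>1$. A \emph{$\tau$-separated reduced instance} replaces $w$ by radii $0\le t_1<\dots<t_L$ with $t_{s+1}\ge\tau t_s$, and demands $m_1,\dots,m_L\in\{0,\dots,n\}$. Let $f_s(x)=1$ for $x>t_s$ and $f_s(x)=0$ otherwise. For $\lambda\in(0,1]$, we call $F\in\scrF$ a \emph{$\lambda$-solution} if, for all $s\in[L]$,
\[
\sum_{j\in\calC}f_s(\lambda d(j,F))\le n-m_s,\qquad\text{that is,}\quad\cov(F,t_s/\lambda)\ge m_s .
\]
A \emph{$(\tau,\lambda)$-solver} runs in time $n_0^{O(L)}$ on $\tau$-separated instances, and returns a $\lambda$-solution whenever a $1$-solution exists. Our randomized algorithms succeed with probability at least $1/2$, which repetition amplifies.

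\begin{lemma}\label{lem:reduction}
Suppose a $(\tau,\lambda)$-solver exists for $\scrF$, and let $\rho=\frac{\tau-1}{\lambda\ln\tau}$. Then $\min_{F\in\scrF}\cost(w;F)$ has a $\rho$-approximation in time $n_0^{O(p)}$. For each rational $\beta>1$, it also has a $\beta\rho$-approximation in time $n_0^{O(1+\log_\beta\Delta)}$.
\end{lemma}

The second assertion rests on rounding the prefix sums of $w$.

\begin{fact}\label{fact:sparse}
One can compute $w'\ge0$ with at most $1+\log_\beta\Delta$ non-zero entries such that $\cost(w';F)\le\cost(w;F)\le\beta\cdot\cost(w';F)$ for every $F$.
\end{fact}
\begin{proof}
Scale $w$ so that its least positive entry is $1$, and let $W_r=w_1+\dots+w_r\in\{0\}\cup[1,\Delta]$. Obtain $W'_r$ by rounding each positive $W_r$ down to a power of $\beta$, keeping zeros. Put $w'_r=W'_r-W'_{r-1}$, where $W'_0=0$. The sequence $W'$ is non-decreasing and takes at most $1+\log_\beta\Delta$ positive values. With $c_{n+1}(F)=0$, summation by parts gives $\cost(w;F)=\sum_rW_r(c_r(F)-c_{r+1}(F))$, and likewise for $w'$. The differences are non-negative, and $W'_r\le W_r\le\beta W'_r$.
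\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
By Fact~\ref{fact:sparse}, it suffices to prove the first assertion. Let $\fopt$ be optimal, with cost $\opt$. We guess $o_r=c_r(\fopt)$ for the $p$ ranks in the support of $w$. There are at most $n_0^{2p}$ choices.

For $\theta\in\mathbb{R}$, round each positive $o_r$ up to the grid $\{\tau^{\theta+i}:i\in\mathbb{Z}\}$, keep zeros, and call the result $\hat o_r$. If $\theta$ is uniform in $[0,1)$, then
\[
\mathbb{E}[\hat o_r]=o_r\int_0^1\tau^x\,dx=\frac{\tau-1}{\ln\tau}\,o_r .
\]
So some $\theta$ has $\sum_rw_r\hat o_r\le\frac{\tau-1}{\ln\tau}\opt$. Decreasing $\theta$ only decreases this sum until the grid meets a positive $o_r$. It is therefore enough to try the at most $p$ grids that contain a positive $o_r$, or any one grid if there is none.

Take the distinct values $\hat o_r$ as radii. They are $\tau$-separated. The demand at radius $t$ is $\max\{n-r+1:\hat o_r=t\}$. By \eqref{eq:rank}, $\fopt$ is a $1$-solution, and every $\lambda$-solution $F$ has $c_r(F)\le\hat o_r/\lambda$ on the support of $w$. Thus $\cost(w;F)\le\rho\cdot\opt$. We output the cheapest feasible set found over all guesses.
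\end{proof}

All our solvers use the next lemma. Let $G$ be a graph on $\calC$. A \emph{consolidation} of $G$ is an independent set $P$ together with a map $\pi:\calC\to P$ such that each $j$ is equal or adjacent to $\pi(j)$. We call $\pi(j)$ the \emph{representative} of $j$. The \emph{mass vector} $a\in\mathbb{Z}_{\ge0}^\calC$ is given by $a_v=|\pi^{-1}(v)|$, so it vanishes outside $P$ and sums to $n$. We write $a(U)=\sum_{v\in U}a_v$.

\begin{lemma}\label{lem:list}
For any graph $G$ on $\calC$, the following can be computed in deterministic polynomial time.
\begin{enumerate}
\item[(i)] Given $q\in\mathbb{Q}^\calC$, a consolidation with $\langle a,q\rangle\ge\langle\one,q\rangle$.
\item[(ii)] A list of $n^3$ consolidations such that, for every $U\subseteq\calC$, some member has $a(U)\ge|U|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is the filtering step of~\cite{CGK,HPST,CN}. Repeatedly take a remaining client $v$ with the largest $q_v$, map $v$ and its remaining neighbors to $v$, and delete them. The chosen clients are independent, and $q_{\pi(j)}\ge q_j$ for all $j$. Summing over $j$ gives (i).

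For (ii), put $e^0=0$ and $M=n^3$. For $i=1,\dots,M$, apply (i) with $q=e^{i-1}$ to obtain a mass vector $a^i$, and set $e^i=e^{i-1}+\one-a^i$. We have
\[
\langle e^{i-1},\one-a^i\rangle\le0\qquad\text{and}\qquad\|\one-a^i\|_2^2=\|a^i\|_2^2-n<n^2 .
\]
Each step thus increases the squared length by less than $n^2$, and $\|e^M\|_2^2<Mn^2$. For any $U\subseteq\calC$, the Cauchy--Schwarz inequality yields
\[
\sum_{i=1}^M\bigl(|U|-a^i(U)\bigr)=e^M(U)\le\sqrt n\,\|e^M\|_2<\sqrt{Mn^3}=M .
\]
The $M$ terms on the left are integers, so one of them is at most $0$.
\end{proof}

\subsection{Application: The Cardinality Constraint}\label{sec:card}

Now let $\scrF=\{F:1\le|F|\le k\}$. We use one result from the literature.

\begin{theorem}[\cite{CGM}; see also \cite{MVV} for matchings]\label{thm:exact}
Consider two matroids on the same ground set, represented by rational matrices, with element weights in $\{0,\dots,M\}$ and a target. If a common base has weight exactly equal to the target, a randomized algorithm finds one in time polynomial in $M$ and the input length. In particular, this applies to perfect matchings of bipartite graphs.
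\end{theorem}

\begin{lemma}\label{lem:solver}
There is a randomized $(2,3/11)$-solver for the cardinality constraint.
\end{lemma}
\begin{proof}
Let $\fopt$ be a $1$-solution. We guess $\kappa=|\fopt|\le k$.

\paragraph{Representatives.}
For $s\in[L]$, let $G_s$ join two clients if their balls $B(\cdot,t_s)$ intersect. Let $U_s=\{j:d(j,\fopt)\le t_s\}$. We choose one member $(P_s,\pi_s)$ of the list for each $G_s$, trying all $n^{3L}$ combinations. By Lemma~\ref{lem:list}(ii), for some combination the mass vectors satisfy
\begin{equation}\label{eq:mass}
a^s(U_s)\ge|U_s|\ge m_s\qquad\text{for all }s\in[L].
\end{equation}
Consider this combination. The balls $B(v,t_s)$, $v\in P_s$, are pairwise disjoint, and $d(j,\pi_s(j))\le2t_s$ for all $j$.

\paragraph{Routes.}
We build an acyclic digraph in which every node carries a set of facilities. Layer $0$ has a node for each $i\in\calF$, carrying $\{i\}$. Layer $s\in[L]$ has a node $(v,s)$ for each $v\in P_s$, carrying $B(v,t_s)$. The layers are placed in the order
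\[
\dots,\ 5,\ 3,\ 1,\ 0,\ 2,\ 4,\ 6,\ \dots
\]
There is an arc from a node to a node in any later layer if their sets intersect, except that no arc may jump over layer $0$.

A \emph{route} is a directed path containing a node of layer $0$. A \emph{routing} is a collection of $\kappa$ node-disjoint routes. Its \emph{value} in layer $s$ is the sum of $a^s_v$ over the nodes $(v,s)$ that it uses. A routing is \emph{good} if this value is at least $m_s$ for every $s$.

A good routing exists. Assign each node $(v,s)$ with $v\in P_s\cap U_s$ to one facility of $\fopt\cap B(v,t_s)$. Since the balls within a layer are disjoint, each $i\in\fopt$ receives at most one node per layer. The sets of these nodes all contain $i$, so together with $i$ they form a route. The $\kappa$ routes are node-disjoint, and by \eqref{eq:mass} they are good.

\paragraph{Distances.}
Given any good routing, let $F$ be the set of its $\kappa$ facilities. Suppose $(v,s)$ lies on the route of $i\in F$. The nodes between the two belong to distinct layers among $s-2,s-4,\dots$. Consecutive sets on the route intersect, and a set in layer $s'$ has diameter at most $2t_{s'}$. Since $t_{s'-2}\le t_{s'}/4$,
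\[
d(v,i)\le t_s+2(t_{s-2}+t_{s-4}+\cdots)\le\tfrac53t_s .
\]
Every client represented by $v$ in layer $s$ is therefore within $\frac{11}3t_s$ of $F$. Different nodes of a layer represent disjoint sets of clients, so $\cov(F,\frac{11}3t_s)\ge m_s$. Hence $F$ is a $\frac3{11}$-solution.

\paragraph{Finding a good routing.}
Form a bipartite graph with $\kappa$ sources and a copy $x^+$ of each node on the left, and $\kappa$ sinks and a copy $x^-$ of each node on the right. Its edges are:
\begin{itemize}
\item an \emph{idle} edge $x^+x^-$ for each node $x$;
\item an edge $x^+y^-$ for each arc $(x,y)$;
\item edges from all sources to $x^-$, for $x$ in layer $0$ or an odd layer;
\item edges from $x^+$ to all sinks, for $x$ in an even layer, including layer $0$.
\end{itemize}
In a perfect matching, each node is either idle or has exactly one predecessor and one successor. As the digraph is acyclic, the non-idle nodes form $\kappa$ disjoint paths from sources to sinks. Each path meets layer $0$, because no arc jumps over it. So every perfect matching describes a routing, and every routing arises in this way.

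Give weight $a^s_v(n+1)^{s-1}$ to each non-idle edge at $(v,s)^-$, and weight $0$ to all other edges. The value of a routing in any layer is at most $n$. Its $L$ values are thus the digits of the matching's weight in base $n+1$. We apply Theorem~\ref{thm:exact} to each of the at most $(n+1)^L$ targets whose digits meet the demands. The total time is $n_0^{O(L)}$.
\end{proof}

Since $11/(3\ln2)<5.29$, Lemmas~\ref{lem:reduction} and~\ref{lem:solver} give our main algorithmic result.

\begin{theorem}\label{thm:main}
$\aom$ has a randomized $5.29$-approximation in time $n_0^{O(p)}$. For each rational $\beta>1$, it has a randomized $5.29\beta$-approximation in time $n_0^{O(1+\log_\beta\Delta)}$.
\end{theorem}

The solver also gives a guarantee that does not depend on $w$. Let $\Phi=d_{\max}/d_{\min}$ be the ratio of the largest to the smallest positive distance between a client and a facility.

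\begin{theorem}\label{thm:ranks}
A randomized algorithm running in time $n_0^{O(1+\log\Phi)}$ outputs a list of sets of at most $k$ facilities with the following property. For each $\fopt$ with $1\le|\fopt|\le k$, with probability at least $1/2$, some $F$ in the list has $c_r(F)\le\frac{22}3c_r(\fopt)$ for all $r\in[n]$.
\end{theorem}
\begin{proof}
Use the radii $0,d_{\min},2d_{\min},4d_{\min},\dots$, up to the first that is at least $d_{\max}$. Run the solver on all demand vectors, and let $F$ be its output for $m_s=\cov(\fopt,t_s)$. The least radius $t\ge c_r(\fopt)$ is at most $2c_r(\fopt)$, and \eqref{eq:rank} gives $c_r(F)\le\frac{11}3t$.
\end{proof}

\subsection{Application: Matroids, Knapsacks and Additional Facilities}

Under a matroid constraint, $F$ must be independent in a matroid on $\calF$, which we assume is represented by a rational matrix. Under a knapsack constraint, facilities have non-negative prices written in binary, and the total price of $F$ must not exceed a budget. Unit prices give $\aom$. Appendices~\ref{app:matroid} and~\ref{app:knapsack} prove the following.

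\begin{theorem}\label{thm:other}
Theorem~\ref{thm:main} holds under a represented matroid constraint with $7.09$ in place of $5.29$. It holds under a knapsack constraint with $10.83$ in place of $5.29$, and the algorithms are then deterministic.
\end{theorem}

If a few more than $k$ facilities may be opened, a linear program can replace the enumeration of consolidations. The proof is in Appendix~\ref{app:extra}.

\begin{theorem}\label{thm:extra}
In deterministic time $\mathrm{poly}(n_0,\Delta)$, one can find at most $k+2+2\log_2\Delta$ facilities whose cost is at most $120$ times the optimum of $\aom$ with $k$ facilities.
\end{theorem}

\section{Lower Bounds for Arbitrary Weights}

Both lower bounds start from a \emph{vector covering instance}. It consists of a set $I$ of items with vectors $x^i\in\{0,\dots,M\}^q$, an integer $k\le|I|$, and a target $b\in\{1,\dots,kM\}^q$. A set of $k$ items \emph{misses} coordinate $s$ if its vectors sum to less than $b_s$ in that coordinate.

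Given integers $K\ge2$ and $R\ge1$, we build a metric as follows. Each item is a facility, and every two facilities are joined by an edge of length $K^{q+1}$. Facility $i$ has $R(q+1)M$ clients of its own, attached to it by edges with lengths in $\{K,K^2,\dots,K^{q+1}\}$. For $s\in[q]$, exactly $R(sM+x^i_s)$ of these edges have length at most $K^s$. This is possible because these numbers are non-decreasing in $s$ and at most $R(q+1)M$. We take shortest-path distances.

By \emph{position} $y$ we mean the $y$-th smallest service cost, which has rank $n-y+1$. Define
\[
m_s=R(ksM+b_s),\qquad J_s=\{m_s-R+1,\dots,m_s\}\qquad(s\in[q]).
\]
Since $1\le b_s\le kM$ and $n=|I|R(q+1)M$, the sets $J_s$ are disjoint subsets of $[n]$. We call $w$ \emph{admissible} if the positions in $J_s$ have total weight $K^{q-s}$ for each $s$, and all other positions have weight $0$.

\begin{lemma}\label{lem:gadget}
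Let $w$ be admissible and let $F$ be a set of $k$ items. If $F$ misses no coordinate, then $\cost(w;F)\le qK^q$. If $F$ misses $\mu$ coordinates, then $\cost(w;F)\ge\mu K^{q+1}$.
\end{lemma}
\begin{proof}
For $s\in[q]$ we have $\cov(F,K^s)=R(ksM+\sum_{i\in F}x^i_s)$, and every client not counted here has service cost at least $K^{s+1}$. If $F$ does not miss $s$, the coverage is at least $m_s$, so $J_s$ contributes at most $K^{q-s}K^s$. If $F$ misses $s$, the coverage is at most $m_s-R$, so $J_s$ contributes at least $K^{q-s}K^{s+1}$.
\end{proof}

Opening more facilities never increases the cost, so it suffices to consider sets of exactly $k$ items.

\subsection{The Simple Case of Unbounded Weights}

\begin{theorem}\label{thm:np}
For every constant $c$, it is NP-hard to approximate $\aom$ within a factor $2^{n_0^c}$.
\end{theorem}
\begin{proof}
Deciding whether $k$ sets cover a universe of size $q$ is a vector covering instance with $M=1$ and $b=\one$. Take $R=1$, so that $n_0$ is polynomial and does not depend on $K$. Choose an integer $K>q2^{n_0^c}$ of polynomial length. By Lemma~\ref{lem:gadget}, the optimum is at most $qK^q$ if a cover exists, and at least $K^{q+1}$ otherwise.
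\end{proof}

\subsection{The Case of $0/1$ Weights}

In positive 1-in-3-SAT, each clause is a set of three variables, exactly one of which must be true. The standard reduction from 3-SAT~\cite{Schaefer} has linear size. Together with the sparsification lemma~\cite{IPZ}, it shows that under ETH, instances with at most $N$ variables and $N$ clauses cannot be decided in time $2^{o(N)}$.

\begin{lemma}\label{lem:compress}
Given such an instance and an integer $g\ge1$, let $\ell=\lceil N/g\rceil$. In time $\mathrm{poly}(N,g,2^\ell)$ one can build a vector covering instance with
\[
k=g,\qquad q=8g,\qquad|I|\le g2^\ell,\qquad M=16g^24^\ell
\]
and the following property. If the formula is satisfiable, some $k$ items miss no coordinate. Otherwise, any $k$ items miss more than $q/4$ coordinates.
\end{lemma}
\begin{proof}
Split the variables into $g$ groups and the clauses into $g$ blocks, each of size at most $\ell$. An item $i$ is a group together with an assignment to its variables. We first define a vector $u^i\in\{0,\dots,4^\ell\}^{2g}$. Its first $g$ coordinates are the indicator vector of the group. It has one more coordinate per block. This is a number in base $4$ with one digit per clause of the block, counting the variables of that clause which the item sets to true.

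Let $u^\star$ have ones in its first $g$ coordinates, and digit $1$ for every clause in the others. A set of $g$ items with sum $u^\star$ must contain one item per group. For such a set no carries occur, as clauses have three variables. Hence the formula is satisfiable if and only if some $g$ items have sum $u^\star$.

Choose a prime $\nu$ with $4g<\nu<8g$. Let $H$ be the $4g\times2g$ integer matrix with entries $H_{yz}=(y^{z-1}\bmod\nu)\in\{1,\dots,\nu-1\}$. Any $2g$ rows form a non-singular Vandermonde matrix modulo $\nu$, so they are also independent over $\mathbb{Q}$. For a rational vector $u\ne0$, the vector $Hu$ therefore has fewer than $2g$ zero entries, and so more than $2g$ non-zero ones.

All entries of $Hu^i$ and $Hu^\star$ lie in $\{1,\dots,M-1\}$. Define
\[
x^i=(Hu^i,\ M\one-Hu^i),\qquad b=(Hu^\star,\ gM\one-Hu^\star).
\]
A set $F$ of $g$ items misses exactly one coordinate for each non-zero entry of $H(\sum_{i\in F}u^i-u^\star)$. It thus misses none if its sum is $u^\star$, and more than $2g=q/4$ otherwise.
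\end{proof}

\begin{theorem}\label{thm:eth}
Let $\alpha=\alpha(n_0)$ be non-decreasing and computable in polynomial time, with $2\le\alpha\le n_0^{o(1)}$. Under ETH, $\aom$ with $w\in\{0,1\}^n$ has no $\alpha$-approximation running in time $n_0^{o(\log n_0/\log\alpha)}$. Under randomized ETH, the same holds for randomized algorithms.
\end{theorem}
\begin{proof}
For a positive integer $h$, put
\[
a(h)=\lceil\log_2\alpha(2^h)\rceil+2,\qquad g(h)=\Bigl\lfloor\frac{h}{32a(h)}\Bigr\rfloor .
\]
The assumptions on $\alpha$ give $g(h)\to\infty$ and $g(h)\le g(h-1)+1$. Given a formula with $N$ large, let $h$ be the least integer with $h\,g(h)\ge12N$. Write $g=g(h)$ and $a=a(h)$. By minimality, $hg=O(N)$. It follows that
\begin{equation}\label{eq:params}
h=o(N)\qquad\text{and}\qquad h^2/\log\alpha(2^h)=O(hg)=O(N).
\end{equation}

Apply Lemma~\ref{lem:compress}, and build the metric with $K=2^a$ and $R=K^q$. Putting $K^{q-s}$ ones in each $J_s$ gives an admissible $0/1$ vector $w$. Since $\ell\le h/12+1$ and $8ga\le h/4$, the number of points has binary logarithm at most
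\[
3\ell+8ga+O(\log g)\le h/2+O(\log h)<h .
\]
We pad the instance to exactly $n_0=2^h$ points, using facilities without clients at distance $K^{q+1}$ from all other facilities. No client is closer to a padding facility than to any item, so the optimum is unchanged.

By Lemmas~\ref{lem:gadget} and~\ref{lem:compress}, the optimum is at most $qK^q$ if the formula is satisfiable. Otherwise it exceeds $(K/4)\,qK^q\ge\alpha(n_0)\,qK^q$. An $\alpha$-approximation thus decides the formula. By \eqref{eq:params}, the total time would be $2^{O(h)}+2^{o(h^2/\log\alpha(2^h))}=2^{o(N)}$, contradicting ETH.
\end{proof}

\begin{remark*}
For $22\le\alpha\le n_0^{o(1)}$ and $\Delta=\mathrm{poly}(n_0)$, Theorem~\ref{thm:other} with $\beta=\alpha/11$ gives a deterministic $\alpha$-approximation in time $n_0^{O(\log n_0/\log\alpha)}$. This matches Theorem~\ref{thm:eth}.
\end{remark*}

\begin{thebibliography}{99}\small
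\bibitem{AAKZ} G. Anegg, H. Angelidakis, A. Kurpisz, R. Zenklusen. A technique for obtaining true approximations for $k$-center with covering constraints. IPCO 2020.
\bibitem{AVZ} G. Anegg, L. Vargas Koch, R. Zenklusen. Techniques for generalized colorful $k$-center problems. ESA 2022.
\bibitem{AS} A. Aouad, D. Segev. The ordered $k$-median problem: surrogate models and approximation algorithms. \emph{Math. Program.}, 2019.
\bibitem{BCCN} T. Bajpai, D. Chakrabarty, C. Chekuri, M. Negahbani. Revisiting priority $k$-center: fairness and outliers. ICALP 2021.
\bibitem{BIPV} S. Bandyapadhyay, T. Inamdar, S. Pai, K. Varadarajan. A constant approximation for colorful $k$-center. ESA 2019.
\bibitem{Blackwell} D. Blackwell. An analog of the minimax theorem for vector payoffs. \emph{Pacific J. Math.}, 1956.
\bibitem{BSS} J. Byrka, K. Sornat, J. Spoerhase. Constant-factor approximation for ordered $k$-median. STOC 2018.
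\bibitem{CGM} P. M. Camerini, G. Galbiati, F. Maffioli. Random pseudo-polynomial algorithms for exact matroid problems. \emph{J. Algorithms}, 1992.
\bibitem{CGK} D. Chakrabarty, P. Goyal, R. Krishnaswamy. The non-uniform $k$-center problem. ICALP 2016.
\bibitem{CN} D. Chakrabarty, M. Negahbani. Generalized center problems with outliers. ICALP 2018.
\bibitem{CS} D. Chakrabarty, C. Swamy. Approximation algorithms for minimum norm and ordered optimization problems. STOC 2019.
\bibitem{CKMN} M. Charikar, S. Khuller, D. M. Mount, G. Narasimhan. Algorithms for facility location problems with outliers. SODA 2001.
\bibitem{CSong} C. Chekuri, J. Song. Colorful priority $k$-supplier. arXiv preprint, 2024.
\bibitem{Chen} Ke Chen. A constant factor approximation algorithm for $k$-median clustering with outliers. SODA 2008.
\bibitem{CLRZ} Kuowen Chen, J. Li, Y. Rabani, Y. Zhang. New results on a general class of minimum norm optimization problems. arXiv:2504.13489, 2025.
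\bibitem{DZ} S. Deng, Q. Zhang. Ordered $k$-median with outliers and fault-tolerance. arXiv:2011.04289, 2020.
\bibitem{GRSZ} F. Grandoni, R. Ravi, M. Singh, R. Zenklusen. New approaches to multi-objective optimization. \emph{Math. Program.}, 2014.
\bibitem{GMZ} A. Gupta, B. Moseley, R. Zhou. Structural iterative rounding for generalized $k$-median problems. ICALP 2021.
\bibitem{HPST} D. G. Harris, T. Pensyl, A. Srinivasan, K. Trinh. A lottery model for center-type problems with outliers. \emph{ACM Trans. Algorithms}, 2019.
\bibitem{HS} D. S. Hochbaum, D. B. Shmoys. A unified approach to approximation algorithms for bottleneck problems. \emph{J. ACM}, 1986.
\bibitem{IPZ} R. Impagliazzo, R. Paturi, F. Zane. Which problems have strongly exponential complexity? \emph{J. Comput. Syst. Sci.}, 2001.
\bibitem{JSS} X. Jia, K. Sheth, O. Svensson. Fair colorful $k$-center clustering. IPCO 2020.
\bibitem{KLS} R. Krishnaswamy, S. Li, S. Sandeep. Constant approximation for $k$-median and $k$-means with outliers via iterative rounding. STOC 2018.
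\bibitem{MVV} K. Mulmuley, U. V. Vazirani, V. V. Vazirani. Matching is as easy as matrix inversion. \emph{Combinatorica}, 1987.
\bibitem{NP} S. Nickel, J. Puerto. \emph{Location Theory: A Unified Approach}. Springer, 2005.
\bibitem{PW} M. P\u{a}tra\c{s}cu, R. Williams. On the possibility of faster SAT algorithms. SODA 2010.
\bibitem{PS} H. Pulyassary, C. Swamy. Adaptive sampling for minimum-norm $k$-clustering. arXiv:2607.12421, 2026.
\bibitem{Schaefer} T. J. Schaefer. The complexity of satisfiability problems. STOC 1978.
\end{thebibliography}

\appendix

\section{Matroid Constraints}\label{app:matroid}

We give a randomized $(7/3,2/9)$-solver. Lemma~\ref{lem:reduction} then applies with $\rho=6/\ln(7/3)<7.09$.

Let $\kappa$ be the rank of the matroid. We may assume that the $1$-solution $\fopt$ is a base. We choose representatives and build the digraph as in Lemma~\ref{lem:solver}, but order the layers as $0,1,\dots,L$. Routes now start at their facilities. The same assignment as before gives a good routing whose facilities are $\fopt$. If $(v,s)$ lies on the route of $i$, then
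\[
d(v,i)\le t_s+2(t_{s-1}+t_{s-2}+\cdots)\le\tfrac52t_s ,
\]
since $t_{s'-1}\le\frac37t_{s'}$. The clients represented by $v$ are thus within $\frac92t_s$ of $i$. It remains to find a good routing whose facilities form a base.

Let $X$ be the set of nodes outside layer $0$. Form a bipartite graph with $\calF\cup\{x^+:x\in X\}$ on the left, and $\{x^-:x\in X\}$ and $\kappa$ sinks on the right. It has the idle edges $x^+x^-$, an edge $iy^-$ or $x^+y^-$ for each arc, and edges from every left vertex to every sink.

We define two matroids on the edges. The first allows at most one edge at each right vertex. The second is a direct sum: it allows at most one edge at each $x^+$, and treats the edges at a facility $i$ as parallel copies of $i$ in the given matroid. Both are represented over $\mathbb{Q}$ and have rank $|X|+\kappa$.

A common base is a matching that covers all right vertices, all vertices $x^+$, and exactly the facilities of a base. By acyclicity, common bases describe precisely the routings whose facilities form a base. We use the edge weights of Lemma~\ref{lem:solver} and apply Theorem~\ref{thm:exact}. This proves the first part of Theorem~\ref{thm:other}.

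\section{Knapsack Constraints}\label{app:knapsack}

We give a deterministic $(4,1/5)$-solver. Lemma~\ref{lem:reduction} then applies with $\rho=15/\ln4<10.83$.

We build successively coarser partitions $\calP_0,\dots,\calP_L$ of $\calF$, starting from singletons. At step $s$, let $E_s(j)$ be the union of the parts of $\calP_{s-1}$ that meet $B(j,t_s)$. Let $G_s$ join two clients if their sets $E_s(\cdot)$ intersect. Choose a consolidation $(P_s,\pi_s)$ of $G_s$, with mass vector $a^s$.

The sets $E_s(v)$, $v\in P_s$, are disjoint. Each non-empty one becomes a part of $\calP_s$ with value $\val_s(E_s(v))=a^s_v$. The remaining parts of $\calP_{s-1}$ enter $\calP_s$ with value $0$. For $F\subseteq\calF$, put
\[
V_s(F)=\sum_{A\in\calP_s:\,A\cap F\ne\emptyset}\val_s(A).
\]

\begin{lemma}\label{lem:laminar}
For any choice of consolidations, any non-empty $F\subseteq\calF$ and any $s\in[L]$,
\[
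a^s(\{j:d(j,F)\le t_s\})\le V_s(F)\le\cov(F,5t_s).
\]
\end{lemma}
\begin{proof}
If $v\in P_s$ and $d(v,F)\le t_s$, then $F$ meets $B(v,t_s)\subseteq E_s(v)$. This gives the first inequality.

For the second, we show by induction that the parts of $\calP_s$ have diameter at most $4t_s$, where $t_0=0$. Each point of $E_s(v)$ is within $t_s+4t_{s-1}\le2t_s$ of $v$, which gives the bound for the new parts. The other parts inherit it.

Now suppose that $F$ meets $E_s(v)$ and $\pi_s(j)=v$. The sets $E_s(j)$ and $E_s(v)$ share a part of $\calP_{s-1}$, and this part meets $B(j,t_s)$. So $j$ is within $t_s$ of $E_s(v)$, and $d(j,F)\le5t_s$.
\end{proof}

At each step we branch over the $n^3$ consolidations of Lemma~\ref{lem:list}(ii). If $\fopt$ is a $1$-solution, Lemma~\ref{lem:laminar} shows that one of the $n^{3L}$ branches has $V_s(\fopt)\ge m_s$ for all $s$. On each branch, we compute a cheapest non-empty $F$ with $V_s(F)\ge m_s$ for all $s$. On the right branch it is within budget, and by Lemma~\ref{lem:laminar} it is a $\frac15$-solution.

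The computation is a dynamic program. For $A\in\calP_s$ and $x\in\{0,\dots,n\}^s$, let $T_A(x)$ be the least price of a non-empty $F\subseteq A$ with $(V_1(F),\dots,V_s(F))=x$. For $s=0$ this is the price of the single facility in $A$. For $s\ge1$, we merge the tables of the parts of $\calP_{s-1}$ inside $A$ one at a time, replacing two tables $T,T'$ by
\[
x\mapsto\min\Bigl\{T(x),\ T'(x),\ \min_{y+y'=x}\bigl(T(y)+T'(y')\bigr)\Bigr\}.
\]
This is correct because $V_1,\dots,V_{s-1}$ are additive over distinct parts of $\calP_{s-1}$. We then append the coordinate $\val_s(A)$. Finally, we merge the tables of all parts of $\calP_L$ in the same way. The time is $n_0^{O(L)}$, which completes the proof of Theorem~\ref{thm:other}.

\section{Proof of Theorem~\ref{thm:extra}}\label{app:extra}

\paragraph{Guessing the radii.}
Take $w'$ from Fact~\ref{fact:sparse} with $\beta=2$. It has $p'\le1+\log_2\Delta$ non-zero entries, and $r$ ranges over their ranks. Let $\fopt$ be optimal for $w$, and put $o_r=c_r(\fopt)$ and $Z=\sum_rw'_ro_r\le\opt$.

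If $Z=0$, set $\bar o_r=0$ for all $r$. Otherwise, guess the largest term $w'_ro_r$, and then its least integer multiple $\hat Z\ge Z$. There are polynomially many choices, and $\hat Z\le2Z$. Next guess the integers $z_r=\lceil p'w'_ro_r/\hat Z\rceil$. Their sum is at most $2p'$, so there are at most $\binom{3p'}{p'}\le8\Delta^3$ choices. Put $\bar o_r=z_r\hat Z/(p'w'_r)$. In both cases,
\[
\bar o_r\ge o_r\qquad\text{and}\qquad\sum_rw'_r\bar o_r\le3Z .
\]
Round each positive $\bar o_r$ up to a power of $4$, and define demands as in the proof of Lemma~\ref{lem:reduction}. This gives a $4$-separated instance with $L\le p'$ for which $\fopt$ is a $1$-solution. By \eqref{eq:rank}, any $F$ with $\cov(F,5t_s)\ge m_s$ for all $s$ satisfies
\[
\cost(w;F)\le2\,\cost(w';F)\le2\cdot5\cdot4\cdot3Z\le120\,\opt .
\]

\paragraph{Rounding.}
By linear programming, find $y\in[0,1]^\calF$ with $y(\calF)\le k$ and
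\[
\sum_{j\in\calC}\min\{1,y(B(j,t_s))\}\ge m_s\qquad\text{for all }s .
\]
The indicator vector of $\fopt$ shows that such a $y$ exists. Build the partitions of Appendix~\ref{app:knapsack}, using at step $s$ the consolidation of Lemma~\ref{lem:list}(i) for $q_j=\min\{1,y(B(j,t_s))\}$. Since $B(v,t_s)\subseteq E_s(v)$, we get $\sum_{A\in\calP_s}\val_s(A)\min\{1,y(A)\}\ge m_s$.

Call a part $A$ \emph{full} if $y(A)\ge1$. Consider the polytope of all $y'\in[0,1]^\calF$ that satisfy two kinds of constraints. The \emph{laminar} constraints are $y'(\calF)\le k$, $y'(A)\ge1$ for full parts, and $y'(A)\le1$ for all other parts. The $L$ \emph{coverage} constraints are
\[
\sum_{A\in\calP_s\text{ full}}\val_s(A)+\sum_{A\in\calP_s\text{ not full}}\val_s(A)\,y'(A)\ge m_s\qquad(s\in[L]).
\]
The polytope contains $y$. Let $y'$ be a vertex, and let $Q$ be its set of fractional coordinates.

The tight constraints, restricted to $Q$, have rank $|Q|$. Take a maximal linearly independent family of restricted tight laminar constraints, and view it as a laminar family of subsets of $Q$. From each member, delete its proper subsets in the family. The remainder is non-empty by independence and has an integral $y'$-sum, so it has at least two elements. The remainders are disjoint, so the family has at most $|Q|/2$ members. Hence $|Q|\le|Q|/2+L$, that is, $|Q|\le2L$.

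Open the support $F$ of $y'$. It has at most $k+2L\le k+2+2\log_2\Delta$ facilities and meets every part with $y'(A)>0$. The constraints give $V_s(F)\ge m_s$, and Lemma~\ref{lem:laminar} gives $\cov(F,5t_s)\ge m_s$ for all $s$. We return the cheapest set found over all guesses. \qed

\end{document}
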